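\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Sharp Logvinenko--Sereda inequalities]{Sharp Logvinenko--Sereda inequalities on compact manifolds for all exponents, and the failure of tubular geometric control for $p\ne2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xu and Zhang characterized the $L^p$-Logvinenko--Sereda sets of a compact manifold for $1<p<\infty$, by a compactness argument. We prove the characterization for all $0<p<\infty$. For functions of frequency at most $\la$ and sets of density $\rho$ at scale $R$, we obtain the constant $C\rho^{-1/p}(2/\rho)^{C\la R}$, and we show that this form is optimal on every manifold. We also characterize Carleson measures for all $0<p<\infty$, including the Dirichlet case. Finally, we disprove their tubular geometric control conjecture for spherical harmonics for every $p\neq2$, in every dimension. For $p=2$ we prove it for unions of balls of radius comparable to $\la^{-1/2}$.
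\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth compact connected Riemannian manifold of dimension $m\ge2$ and diameter $D$. Its boundary is smooth and may be empty. If it is not empty, we impose the Dirichlet or the Neumann condition. Let $P=\sqrt{-\Delta}$, let $\{e_j\}$ be a real orthonormal basis with $Pe_j=\la_je_j$ and $\la_1\le\la_2\le\cdots$, and put
\[
E_\la=\operatorname{span}_{\mathbb C}\{e_j:\la_j\le\la\}.
\]
We take $\la\ge\la_*:=\max(1,\la_1)$, so that $E_\la\ne\{0\}$. We write $|A|$ for volume and $B(x,R)$ for the closed geodesic ball.

A measurable set $A$ is \emph{$(\rho,R)$-thick} if $|A\cap B(x,R)|\ge\rho|B(x,R)|$ for all $x\in M$. A family $\{A_\la\}$ is \emph{relatively dense} if there are $\rho,r>0$ such that every $A_\la$ is $(\rho,r/\la)$-thick. It is \emph{$L^p$-Logvinenko--Sereda} if $\|f\|_p\le C\|f\|_{L^p(A_\la)}$ for all $f\in E_\la$, with $C$ independent of $\la$.

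\subsection{Known results}
The two properties were shown to be equivalent by Marzo and Ortega-Cerd\`a \cite{MO} on the sphere for $1\le p<\infty$, and by Ortega-Cerd\`a and Pridhnani \cite{OP} on closed manifolds for $p=2$. The most general result I know is the main theorem of Wang, Xu and Zhang \cite[Theorem 1]{WXZ}: they are equivalent on every $M$ for $1<p<\infty$. That proof gives no information on the constant, and $p=1$ is left open.

On $\R^m$, Kovrijkine \cite{Ko} found the optimal form $(C/\rho)^{C(1+\la R)}$ of the constant. On curved manifolds the following quantitative results are known.
\begin{itemize}
\item Burq and Moyano \cite{BM}, and Deleporte, Lagac\'e and Rouveyrol \cite{DLR}, obtain constants $e^{C(1+\la)}$, where $C$ depends on the measure or the thickness parameters of the set.
\item Constants of the form $(C/\rho)^{C\la}$ are due to Logunov and Malinnikova \cite{LM} for single eigenfunctions on closed manifolds, and to Dicke and Veseli\'c \cite{DV} for polynomials on the sphere.
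\item Filbir and Mhaskar \cite{FM} prove Marcinkiewicz--Zygmund inequalities for measures, for $p\geq 1$. Their lower inequality applies when $\la R$ is sufficiently small.
\end{itemize}
The bounds in the first two items do not stay bounded when $R=r/\la$ and $\la\to\infty$.

\subsection{The sharp inequality}
Let $K_p(\la,R,\rho)$ be the supremum of $\|f\|_p/\|f\|_{L^p(A)}$ over all nonzero $f\in E_\la$ and all $(\rho,R)$-thick sets $A$.

\begin{theorem}\label{main}
Let $0<p\le\infty$. There are $c,C,\rho_0>0$, depending only on $M$ and $p$, such that the following hold for all $\la\ge\la_*$.
\begin{enumerate}
\item[(a)] For all $R>0$ and $0<\rho\le1$,
\[
K_p(\la,R,\rho)\le C\rho^{-1/p}\,(2/\rho)^{C\la R}.
\]
\item[(b)] If $R\le D$ and $\rho\le\rho_0$, then $K_p(\la,R,\rho)\ge c\rho^{-1/p}$. If in addition $\la R\ge C$, then
\[
K_p(\la,R,\rho)\ge c\rho^{-1/p}\,(1/\rho)^{c\la R}.
\]
\item[(c)] If $p<\infty$ and $\|f\|_p\le K\|f\|_{L^p(A)}$ for all $f\in E_\la$, then $A$ is $(\rho,r/\la)$-thick, with $\rho,r>0$ depending only on $M,p,K$.
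\end{enumerate}
In particular, for every $0<p<\infty$, a family is $L^p$-Logvinenko--Sereda if and only if it is relatively dense.
\end{theorem}

Carleson measures are characterized in \cite[Theorem 2]{WXZ} for $1<p<\infty$, in the closed and Neumann cases. It is shown there that the same condition is not necessary in the Dirichlet case. The next theorem covers all cases. Put $\delta(x)=\dist(x,\partial M)$. Let $w_\la=\min(1,\la\delta)$ in the Dirichlet case and $w_\la=1$ otherwise.

\begin{theorem}\label{carleson}
Let $0<p<\infty$. For every $\la\ge\la_*$ and every positive Borel measure $\mu$ on $M$,
\[
\sup_{0\ne f\in E_\la}\frac{\int|f|^p\,d\mu}{\|f\|_p^p}\ \approx\ \sup_{x\in M}\ \la^m\int_{B(x,1/\la)}w_\la^p\,d\mu,
\]
with constants depending only on $M$ and $p$.
\end{theorem}

\subsection{Spherical harmonics}
Let $\Hk$ be the space of spherical harmonics of degree $k\ge1$ on the round sphere $S^m$. Their frequency is comparable to $k$. A family $\{A_k\}$ is \emph{$L^p$-Logvinenko--Sereda for eigenfunctions} if $\|e\|_p\le C\|e\|_{L^p(A_k)}$ for all $k$ and all $e\in\Hk$. It satisfies the \emph{tubular geometric control condition} (TGCC) if there are $r_0,\rho>0$ such that $|A_k\cap\mathcal T|\ge\rho|\mathcal T|$ whenever $\mathcal T$ is the $r_0k^{-1/2}$-neighbourhood of a great circle.

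In \cite[\S8.1]{WXZ}, TGCC is shown to be necessary, and it is conjectured to be sufficient for $1\le p<\frac{2m}{m-1}$.

\begin{theorem}\label{kakeya}
Let $m\ge2$, $0<p<\infty$, $p\ne2$, $\xi\in S^m$ and $0<r<1$. Put $\Omega=S^m\setminus(B(\xi,r)\cup B(-\xi,r))$. For every $k\ge2$ there is a nonzero $e\in\Hk$ with
\[
\|e\|_{L^p(\Omega)}\le C_{m,p,r}\,(\log k)^{-(m-1)|\frac1p-\frac12|}\,\|e\|_{L^p(S^m)} .
\]
\end{theorem}

\begin{corollary}\label{fixed}
Let $0<p<\infty$ and $p\ne2$. A fixed measurable set $A\subset S^m$ is $L^p$-Logvinenko--Sereda for eigenfunctions if and only if $A\cup(-A)$ has full measure. The conjecture of \cite{WXZ} is false for every $p\neq 2$ and every $m\ge2$, even for a fixed open set.
\end{corollary}

\begin{theorem}\label{ltwo}
Let $0<\eta\le1$. If $\{A_k\}$ satisfies TGCC, then the $\eta k^{-1/2}$-neighbourhoods of the $A_k$ are $L^2$-Logvinenko--Sereda for eigenfunctions. If each $A_k$ is a union of open balls of radius $\eta k^{-1/2}$, then $\{A_k\}$ is $L^2$-Logvinenko--Sereda for eigenfunctions if and only if it satisfies TGCC.
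\end{theorem}

The counterexample $\Omega$ is such a union of balls. Within this class of sets, the conjecture therefore holds exactly when $p=2$. I do not settle the case $p=2$ for arbitrary measurable sets.

\subsection{Sources of the methods}
The deep input for Theorem \ref{main} is the propagation of smallness for gradients from \cite{LM}. As in \cite{BM}, we apply it to the harmonic extension of Jerison and Lebeau \cite{JL} on the double of $M$. We combine it with a John--Nirenberg type iteration, Peetre's maximal function \cite{Pe}, and a splitting into good and bad balls as in \cite{Ko}. Theorem \ref{kakeya} adapts Fefferman's use of Besicovitch sets \cite{Fe}, with the family of lines used by Keich \cite{Ke}. Theorem \ref{ltwo} is analogous to a Euclidean theorem of Green, Jaye and Mitkovski \cite{GJM}, where one also passes to a neighbourhood of the set.

In Sections 2--5, constants depend only on $M$ and $p$ unless indicated otherwise.

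\section{Kernels and a maximal function}

We use two classical facts. The first is that the kernel of $\cos(tP)$ is supported in $\{d(x,y)\le|t|\}$. The second is the heat kernel bound
\[
|e^{t\Delta}(x,y)|+t^{1/2}|\nabla_xe^{t\Delta}(x,y)|\le Ct^{-m/2}e^{-cd(x,y)^2/t},\qquad0<t\le1;
\]
see \cite{Gr} and \cite[\S2]{WXZ}. Taking $L^2$ norms in $y$ with $t=\la^{-2}$ gives
\begin{equation}\label{weyl}
\sum_{\la_j\le\la}\big(e_j(x)^2+\la^{-2}|\nabla e_j(x)|^2\big)\le C\la^m,\qquad\la\ge1 .
\end{equation}
Write $\langle x,y\rangle=1+\la d(x,y)$, so that $\langle x,y\rangle\le\langle x,z\rangle\langle z,y\rangle$. Fix an even $\psi\in C^\infty(\R)$ with $1_{[-1,1]}\le\psi\le1_{[-2,2]}$. The next lemma is standard.

\begin{lemma}\label{kernel}
For each $N$ there are $C_N$ and $N'$ such that, for every $\la\ge1$ and every even smooth $\phi$ supported in $[-2,2]$,
\[
|\phi(P/\la)(x,y)|+\la^{-1}|\nabla_x\phi(P/\la)(x,y)|\le C_N\|\phi\|_{C^{N'}}\la^m\langle x,y\rangle^{-N}.
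\]
\end{lemma}

\begin{proof}
Let $\beta$ be a Schwartz function. By \eqref{weyl}, Cauchy--Schwarz and dyadic summation, the left side with $\beta$ in place of $\phi$ is at most $C\la^m\sup_\tau(1+|\tau|)^{m+2}|\beta(\tau)|$. This settles the case $T:=\la d(x,y)\le1$.

For $T>1$, define $\beta$ by $\widehat\beta(s)=(1-\psi(4s/T))\widehat\phi(s)$. By finite propagation speed, the kernels of $\phi(P/\la)$ and $\beta(P/\la)$ agree near $(x,y)$. Moreover,
\[
\sup_\tau(1+|\tau|)^{m+2}|\beta(\tau)|\le C\sum_{i\le m+2}\|\widehat\beta^{(i)}\|_1\le C_N\|\phi\|_{C^{N'}}T^{-N}.\qedhere
\]
\end{proof}

Let $a=1+m/p$. For $f=\sum\alpha_je_j\in E_\la$, define
\[
f^*(x)=\sup_{y\in M}|f(y)|\langle x,y\rangle^{-a},\qquad u(x,t)=\sum\alpha_j\frac{\sinh(\la_jt)}{\la_j}e_j(x),
\]
where the quotient means $t$ if $\la_j=0$. Then $f^*(y)\le\langle x,y\rangle^af^*(x)$, and
\[
(\Delta+\partial_t^2)u=0,\qquad u(\cdot,0)=0,\qquad\partial_tu(\cdot,0)=f.
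\]

\begin{lemma}\label{peetre}
Let $0<p\le\infty$ and $f\in E_\la$. Then
\[
\|f^*\|_p\le C\|f\|_p,\qquad|\nabla f|\le C\la f^*,\qquad|\nabla_{x,t}u(x,t)|\le Ce^{3\la|t|}f^*(x).
\]
If $\{x_i\}$ is an $R$-separated set and $R\le1+D$, then
\begin{equation}\label{net}
R^{m/p}\|(f^*(x_i))_i\|_{\ell^p}\le C(1+\la R)^a\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is trivial for $p=\infty$. Let $p<\infty$. Since $f=\psi(P/\la)f$, Lemma \ref{kernel} gives
\[
|f(z)|\langle x,z\rangle^{-a}\le C\la^m\int|f(y)|\langle x,y\rangle^{-a}\langle y,z\rangle^{-m-1}dy .
\]
It follows that
\[
f^*(x)^p\le C\la^m\int|f(y)|^p\langle x,y\rangle^{-ap}dy .
\]
For $p\ge1$ this is H\"older's inequality. For $p<1$, bound $(|f(y)|\langle x,y\rangle^{-a})^{1-p}$ by $f^*(x)^{1-p}$, take the supremum over $z$, and divide. As $ap>m$, integration in $x$ gives the first bound.

For $\phi$ as in Lemma \ref{kernel}, that lemma with $N>a+m$ gives
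\[
|\phi(P/\la)f|+\la^{-1}|\nabla\phi(P/\la)f|\le C\|\phi\|_{C^{N'}}f^*.
\]
Apply this to the even functions $\psi(\tau)$, $\psi(\tau)\cosh(\la t\tau)$ and $\psi(\tau)\sinh(\la t\tau)/\tau$. They produce $f$, $\partial_tu$ and $\la u$, and their $C^{N'}$ norms are at most $Ce^{3\la|t|}$. This proves the two pointwise bounds.

Finally, the balls $B(x_i,R/3)$ are disjoint and have volume at least $cR^m$. On the $i$-th ball, $f^*\ge(1+\la R)^{-a}f^*(x_i)$. This gives \eqref{net}.
\end{proof}

\section{A local Remez inequality on a hyperplane}

Identify $\R^m$ with $\R^m\times\{0\}\subset\R^{m+1}$. Let $\B_r(z)$ be the Euclidean ball in $\R^{m+1}$, and let $\B_r=\B_r(0)$. In this section $v\not\equiv0$ is a real solution of $\operatorname{div}(\mathbf a\nabla v)=0$ in $\B_{20}$, where $\mathbf a$ is symmetric, uniformly elliptic and Lipschitz. Constants depend only on $m$ and on the ellipticity and Lipschitz constants. Put
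\[
U(z,r)=\sup_{\B_r(z)}|v|,\qquad G(z,r)=\sup_{\B_r(z)}|\nabla v|,\qquad\mathcal N(z,r)=\log\frac{U(z,2r)}{U(z,r)} .
\]
We quote three results, valid whenever $\B_{2r}(z)\subset\B_{20}$.
\begin{enumerate}
\item[(E1)] \emph{Interior gradient estimate:} $G(z,r)\le Cr^{-1}U(z,2r)$.
\item[(E2)] \emph{Almost monotonicity of the doubling index} (\cite{GL}; see \cite[\S2.3]{LM}): $U(z,r)>0$, and $\mathcal N(z,s)\le C\mathcal N(z,r)+C$ for $s\le r/2$.
\item[(E3)] \emph{Propagation of smallness for gradients} \cite[Theorem 5.1]{LM}: if $E\subset\B_r(z)\cap\R^m$ has $m$-dimensional measure at least $\eta r^m$, then
\[
G(z,r)\le C\big(\sup_E|\nabla v|\big)^\gamma G(z,2r)^{1-\gamma},
\]
where $C$ and $\gamma\in(0,1)$ also depend on $\eta>0$.
\end{enumerate}
Statement (E3) is the cited theorem for Hausdorff content of order $m$ in $\R^{m+1}$, after rescaling to $r=1$. It is used with the same uniformity in the coefficients in \cite[\S3]{DLR}.

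Let $Q\subset\R^m$ be a cube centred at $0$ of diameter $2$.

\begin{lemma}\label{remez}
Suppose that $v=0$ on $\R^m\cap\B_{20}$. Let $f=\partial_tv(\cdot,0)$ and $S=\sup_Q|f|$. Assume that $G(0,20)\le e^NS$ with $N\ge1$. Then
\[
\big|\{x\in Q:|f(x)|\le(\sigma/2)^{CN}S\}\big|\le\sigma|Q|,\qquad0<\sigma\le1 .
\]
\end{lemma}

\begin{proof}
Note that $|\nabla v|=|f|$ on $\R^m$. Let $z\in Q$. Since $v(z)=0$, we have $U(z,r)\le rG(z,r)$, and so $U(z,16)\le16e^NS$. By (E1), $U(z,8)\ge cG(z,4)\ge cS$. Thus $\mathcal N(z,8)\le CN$, and (E2) gives $\mathcal N(z,s)\le CN$ for $s\le4$. For $r\le1$ we get
\[
G(z,2r)\le Cr^{-1}U(z,4r)\le e^{CN}r^{-1}U(z,r)\le e^{CN}G(z,r).
\]
Insert this in (E3), applied to the ball circumscribed about a dyadic subcube $q$ of $Q$. We obtain $H=e^{CN}$ such that
\begin{equation}\label{half}
\sup_q|f|\le H\sup_E|f|\qquad\text{whenever }E\subset q\text{ and }|E|\ge2^{-m-1}|q| .
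\end{equation}

Let $Z_\tau=\{x\in Q:|f(x)|\le\tau\}$, and suppose that $H\tau<S$. By \eqref{half}, $|Z_\tau|<2^{-m-1}|Q|$. Consider the maximal dyadic cubes $q$ with $|Z_\tau\cap q|\ge2^{-m-1}|q|$. They are proper subcubes with disjoint interiors, and they cover almost all of $Z_\tau$. By maximality, $|Z_\tau\cap q|\le|q|/2$. By \eqref{half}, each of them lies in $Z_{H\tau}$. Hence $|Z_\tau|\le\frac12|Z_{H\tau}|$.

By iteration, $|Z_\tau|\le2^{-j}|Q|$ whenever $H^j\tau<S$. Take $j=\lceil\log_2(1/\sigma)\rceil$, which is at most $\log_2(2/\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{main}(a) and (b)}

The real and imaginary parts of $f\in E_\la$ lie in $E_\la$. So we may take $f$ real and nonzero. We may also take $R\le D$, because larger balls equal $M$.

\subsection{Charts}\label{charts}
If $\partial M\ne\emptyset$, form the double of $M$ using Fermi coordinates. Near the seam its metric is $ds^2+h(|s|,x')$, which is Lipschitz. Extend $f$ and $u$ oddly in the Dirichlet case and evenly in the Neumann case. The extension of $u$ is $C^1$ and solves $(\Delta+\partial_t^2)u=0$ weakly; compare \cite[\S3]{BM}. If $\partial M=\emptyset$, work on $M$ itself.

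Fix a finite atlas, then a large constant $L$, then a small constant $R_0$. For $x\in M$ and $R\le R_0$, choose a chart containing a ball of fixed size about $x$, and put
\[
v(y,t)=(LR)^{-1}u(x+LRy,LRt).
\]
Then $v$ is defined on $\B_{20}$. It solves an equation as in Section 3, with uniform ellipticity and Lipschitz constants. The ball $B(x,R)$ corresponds to a subset of $Q$ of measure comparable to $|Q|$. Since $|\nabla u|$ is invariant under the reflection, Lemma \ref{peetre} gives
\begin{equation}\label{Gbound}
G(0,20)\le Ce^{C\la R}f^*(x).
\end{equation}
Write $S(x,R)=\sup_{B(x,R)}|f|$. Lemma \ref{remez}, applied with $c\sigma$ in place of $\sigma$, gives the following.

\emph{If $R\le R_0$, $N\ge1+\la R$ and $f^*(x)\le e^NS(x,R)$, then for $0<\sigma\le1$,}
\begin{equation}\label{local}
\big|\{y\in B(x,R):|f(y)|\le(\sigma/2)^{CN}S(x,R)\}\big|\le\sigma|B(x,R)| .
\end{equation}

\subsection{Proof of (a)}
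Let $A$ be $(\rho,R)$-thick.

\emph{Case 1: $\la R\le c_0$, for a small constant $c_0$.} By Lemma \ref{peetre}, $|f(x)|\le|f(y)|+C\la Rf^*(x)$ for $y\in B(x,R)$. Take the $L^p$ average over $y\in A\cap B(x,R)$, and then the $L^p$ norm in $x$. This gives
\[
\|f\|_p\le C\rho^{-1/p}\|f\|_{L^p(A)}+Cc_0\|f\|_p .
\]
We fix $c_0$ so that the last term can be absorbed.

\emph{Case 2: $\la R>c_0$ and $R\le R_0$.} Let $\{x_i\}$ be a maximal $R$-separated set. The balls $B_i=B(x_i,R)$ cover $M$ with bounded overlap. With $S_i=S(x_i,R)$, we have $\|f\|_p\le CR^{m/p}\|(S_i)\|_{\ell^p}$.

Put $N=C_1(1+\la R)$. Call $i$ good if $f^*(x_i)\le e^NS_i$, and bad otherwise. By \eqref{net},
\[
R^{m/p}\|(S_i)_{i\text{ bad}}\|_{\ell^p}\le Ce^{-N}(1+\la R)^a\|f\|_p .
\]
If $C_1$ is large, it follows that $\|f\|_p\le CR^{m/p}\|(S_i)_{i\text{ good}}\|_{\ell^p}$.

For good $i$, apply \eqref{local} with $\sigma=\rho/2$. It shows that $|f|>(\rho/4)^{CN}S_i$ on a subset of $A\cap B_i$ of measure at least $\rho|B_i|/2$. Therefore
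\[
\|f\|_p\le C\rho^{-1/p}(4/\rho)^{CN}\|f\|_{L^p(A)} .
\]
This is (a), since $N\le C\la R$ and $4/\rho\le(2/\rho)^2$.

\emph{Case 3: $R>R_0$.} Here $|A|\ge c\rho$. Normalize $\|f\|_\infty=1$, so that $f^*\le1$. Fix finitely many balls $B_i=B(x_i,R_0)$ whose concentric halves cover $M$, and let $S_i=S(x_i,R_0)$. Some $S_i$ equals $1$.

If the halves of $B_i$ and $B_j$ meet, then $|B_i\cap B_j|\ge c|B_i|$. In that case \eqref{local}, with a small fixed $\sigma$, shows that $S_i\ge e^{-C\la}$ implies $S_j\ge e^{-C'\la}$. As $M$ is connected, we get $S_i\ge e^{-C\la}$ for all $i$.

Now apply \eqref{local} in every $B_i$, with $\sigma$ a small constant multiple of $\rho$. We obtain $|\{|f|\le(\rho/2)^{C\la}\}|\le|A|/2$. Hence
\[
\|f\|_{L^p(A)}\ge c\rho^{1/p}(\rho/2)^{C\la}\|f\|_p .
\]
This is (a), since $\la\le\la R/R_0$. \qed

\subsection{Proof of (b)}
Let $R'=\frac12\min(R,R_0)$, so that $R'\approx R$. Let $\{x_i\}$ be a maximal $R'$-separated set. It has at most $CR^{-m}$ points. Put
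\[
A=\bigcup_iB(x_i,sR'),\qquad s=C_2\rho^{1/m}.
\]
Every ball $B(x,R)$ contains some $B(x_i,R')$. So $A$ is $(\rho,R)$-thick if $C_2$ is large and $\rho_0$ is so small that $s\le1$. Also $|A|\le C\rho$. Testing with $f=e_1$ gives $K_p\ge c\rho^{-1/p}$.

Now let $\la R$ be large. By Weyl's law, $\dim E_\la\ge c\la^m$. Requiring all derivatives of order less than $\nu$ to vanish at all the $x_i$ imposes at most $C\nu^mR^{-m}$ linear conditions. So, for $\nu=\lfloor c\la R\rfloor$ with $c$ small, some real nonzero $f\in E_\la$ satisfies them.

We have $\partial_t^{2j}u(\cdot,0)=0$ and $\partial_t^{2j+1}u(\cdot,0)=(-\Delta)^jf$. Hence all derivatives of $u$ of order at most $\nu$ vanish at each $(x_i,0)$. Let $v$ be the function of \S\ref{charts} for the point $x_i$ and the radius $R'$. It is not identically zero, by unique continuation. It satisfies $U(0,r)=O(r^\nu)$ as $r\to0$, and therefore
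\[
\limsup_{r\to0}\mathcal N(0,r)\ge\nu\log2 .
\]
Since $\nu$ is large, (E2) gives $\mathcal N(0,r)\ge c\nu$ for all $r\le1$. Iterating over dyadic radii gives $U(0,r)\le(2r)^{c\nu}U(0,1)$ for $r\le1/2$. For $s$ small, (E1), the bound $U(0,1)\le G(0,1)$ and \eqref{Gbound} now give
\[
\sup_{B(x_i,sR')}|f|\le G(0,Cs)\le(Cs)^{c\nu}e^{C\la R}f^*(x_i).
\]
By \eqref{net},
\[
\|f\|_{L^p(A)}\le C\rho^{1/p}(C\rho^{1/m})^{c\nu}e^{C\la R}\|f\|_p .
\]
As $\nu\approx\la R$, the right side is at most $C\rho^{1/p+c\la R}\|f\|_p$ when $\rho_0$ is small. \qed

\section{Peak functions: Theorem \ref{main}(c) and Theorem \ref{carleson}}

\begin{lemma}\label{peak}
For every $\la\ge\la_*$ and $x\in M$ there is $f_x\in E_\la$ such that $|f_x|\ge cw_\la$ on $B(x,1/\la)$, and $|f_x(y)|\le C_N\langle x,y\rangle^{-N}$ for all $y$ and $N$. In particular, $\|f_x\|_p^p\approx\la^{-m}$ for $0<p<\infty$.
\end{lemma}

\begin{proof}
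Let $s_0$ be small in terms of $M$, let $T\ge1$ be a large constant, and put $s=T/\la$. If $s>s_0$, then $\la$ is bounded and we take $f_x=e_1$. This function is a nonzero constant, except in the Dirichlet case, where $|e_1|\approx\delta$ by Hopf's lemma.

Let $s\le s_0$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(x,s)$ and supported in $B(x,Cs)$. We require that $|\nabla^j\chi|\le Cs^{-j}$ for $j\le2$ and that $\chi$ has zero normal derivative on $\partial M$. If $x$ is at distance at least $3s$ from the boundary, a radial bump will do. Otherwise use a product of bumps in Fermi coordinates centred at the nearest boundary point.

In the Dirichlet case put $\varphi=\chi\,h(\delta/s)$, where $h$ is smooth, $h(\tau)\approx\min(1,\tau)$, and $h=1$ on $[2,\infty)$. In the other cases put $\varphi=\chi$. Then $\varphi$ lies in the domain of $\Delta$ and $|\Delta\varphi|\le Cs^{-2}$. Also $\varphi\ge cT^{-1}w_\la$ on $B(x,s)$.

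Let $f_x=\psi(2P/\la)\varphi\in E_\la$ and $\beta(\tau)=(\psi(\tau)-\psi(2\tau))/\tau^2$. Then
\[
\varphi-f_x=\sum_{j\ge0}(2^j\la)^{-2}\beta\big(P/(2^j\la)\big)(-\Delta\varphi).
\]
Lemma \ref{kernel} gives $\|\varphi-f_x\|_\infty+\la^{-1}\|\nabla(\varphi-f_x)\|_\infty\le CT^{-2}$. In the Dirichlet case $\varphi-f_x$ vanishes on $\partial M$. So in all cases $|\varphi-f_x|\le CT^{-2}w_\la$.

The constants so far do not depend on $T$. Fixing $T$ large gives the lower bound. The decay follows from Lemma \ref{kernel} and the support of $\varphi$. For the last assertion, note that $w_\la\ge c$ on a fixed proportion of $B(x,1/\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Test the hypothesis on $f_x$, and use its decay with $Np\ge m+1$. For $r\ge1$ this gives
\[
c\la^{-m}\le K^p\int_A|f_x|^p\le CK^p\big(|A\cap B(x,r/\la)|+r^{-1}\la^{-m}\big).
\]
Take $r$ to be a large multiple of $K^p$. Then $|A\cap B(x,r/\la)|\ge cK^{-p}\la^{-m}$, while $|B(x,r/\la)|\le Cr^m\la^{-m}$.
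\end{proof}

\begin{proof}[Proof of Theorem \ref{carleson}]
Testing on the functions $f_x$ shows that the left side dominates the right side.

For the converse, note that $|f|\le Cw_\la f^*$. In the Dirichlet case with $\la\delta\le1$, this follows by integrating the bound $|\nabla f|\le C\la f^*$ from the boundary; otherwise it is trivial. Let $\{x_i\}$ be a maximal $\la^{-1}$-separated set. Then
\[
\int|f|^pd\mu\le C\sum_if^*(x_i)^p\int_{B(x_i,1/\la)}w_\la^p\,d\mu ,
\]
and $\sum_if^*(x_i)^p\le C\la^m\|f\|_p^p$ by \eqref{net}.
\end{proof}

\section{Concentration of spherical harmonics for $p\ne2$}

Put $q=p/2\ne1$. For $n\ge1$, $\epsilon\in\{0,1\}^n$, $z\in\R^2$, $s\in\R$ and $\kappa>0$, define
\[
\ell_\epsilon(z)=\sum_{i=1}^n\epsilon_i2^{-i}\Big(z_2-\frac in z_1\Big),\qquad
F_\kappa(z,s)=\sum_\epsilon e^{-\kappa4^n(s-\ell_\epsilon(z))^2}.
\]
By a \emph{sector} we mean a set $\{z:z_1\ne0,\ z_2/z_1\in J\}$, where $J$ is a compact interval of positive length.

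\begin{lemma}\label{perron}
There are sectors $\Gamma_\pm$ independent of $n$, and numbers $\Phi_\pm\in\{1,n^{q-1}\}$ with $\Phi_-/\Phi_+=n^{-|q-1|}$, such that
\[
\int_\R F_\kappa(z,s)^qds\le C\Phi_-\quad(z\in\Gamma_-),\qquad
\int_\R F_\kappa(z,s)^qds\ge c\,\Phi_+\quad(z\in\Gamma_+).
\]
The constants are independent of $n$, and uniform for $\kappa$ and $|z|$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
After rescaling $s$ and $\kappa$, we may assume $z=(1,t)$. Write $F=F_\kappa(z,\cdot)$. Then $\int F\approx1$.

\emph{Separation for $2\le t\le3$.} The numbers $t-i/n$ are at least $1$ and decrease in $i$. If $\epsilon$ and $\epsilon'$ first differ at the index $j$, then
\[
|\ell_\epsilon(z)-\ell_{\epsilon'}(z)|\ge\Big(t-\frac jn\Big)\Big(2^{-j}-\sum_{i=j+1}^n2^{-i}\Big)\ge2^{-n}.
\]
So $F\le C$ everywhere, and $F\ge c$ on a set of measure $1$. Hence $\int F^q\le C$ if $q>1$, and $\int F^q\ge c$ if $q<1$.

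\emph{Compression for $0\le t\le1/2$.} Let $j=\lfloor nt\rfloor\le n/2$ and $h=2^{1-j}/n$. Then $h\ge2^{-n}$, and
\[
0\le\sum_{i>j}\epsilon_i2^{-i}\Big(\frac in-t\Big)\le\sum_{i>j}2^{-i}\,\frac{i-j}n\le h .
\]
Group the $\epsilon$ according to their first $j$ digits. There are $2^j$ groups, each with $2^{n-j}$ elements. The points $\ell_\epsilon(z)$ of one group lie in an interval of length $h$.

Let $W$ be the $2^{-n}$-neighbourhood of the set of all points $\ell_\epsilon(z)$. Then $|W|\le3h2^j=6/n$ and $\int_WF\ge c$. If $q>1$, H\"older's inequality gives $\int F^q\ge cn^{q-1}$.

If $q<1$, let $F_g$ be the part of $F$ coming from one group $g$, and let $s_g$ be one of the points of that group. Put $\varpi(s)=(1+|s-s_g|/h)^{2(1-q)/q}$. Since $h\ge2^{-n}$, we have $\int F_g\varpi\le C2^{-j}$. By H\"older's inequality,
\[
\int F_g^q\le\Big(\int F_g\varpi\Big)^q\Big(\int\varpi^{-q/(1-q)}\Big)^{1-q}\le C2^{-jq}h^{1-q}.
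\]
As $F^q\le\sum_gF_g^q$, we get $\int F^q\le C(2^jh)^{1-q}\le Cn^{q-1}$.

For $q>1$, let $\Gamma_-$ and $\Gamma_+$ be the sectors over $[2,3]$ and $[0,1/2]$ respectively. For $q<1$, exchange them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kakeya}]
Constants now depend on $m,p,r$. We may assume that $k$ is large. Let $n=\lfloor\log_4k\rfloor$ and $d=m-1$. Write $\R^{m+1}=\R^2\times\R^d$, and take $\xi=(1,0,\dots,0)$.

\emph{The beams.} Let $I\subset S^1$ be the set of unit vectors at angle at least $r/2$ from both $(1,0)$ and $(-1,0)$. It defines a proper closed arc of the projective line. The group $GL_2(\R)$ acts transitively on such arcs, so there is $\Lambda\in GL_2(\R)$ with $\Lambda I\subset\Gamma_-$. The set $I_+=\{\omega\in S^1:\Lambda\omega\in\Gamma_+\}$ has positive length. Both $\Lambda$ and $I_+$ are independent of $k$.

For each $(\epsilon^1,\dots,\epsilon^d)\in(\{0,1\}^n)^d$, define a linear map $T:\R^2\to\R^d$ by
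\[
Tz=\big(\ell_{\epsilon^1}(\Lambda z),\dots,\ell_{\epsilon^d}(\Lambda z)\big).
\]
Since $|\ell_\epsilon(z)|\le\sqrt2|z|$, we may multiply $\Lambda$ by a small constant so that $\|T\|\le r/8$ for all of these maps. Let $V_T$ be the graph of $T$, and let $a_T,b_T$ be an orthonormal basis of $V_T$. Then
\[
Y_T(x)=(x\cdot a_T+i\,x\cdot b_T)^k\in\Hk,\qquad|Y_T(x)|^2=\big(1-\dist(x,V_T)^2\big)^k,
\]
where $\dist$ is the Euclidean distance. For $x=(z,w)\in\R^2\times\R^d$,
\begin{equation}\label{distV}
\tfrac12|w-Tz|^2\le\dist(x,V_T)^2\le|w-Tz|^2 .
\end{equation}

\emph{The square function.} Let $\Sigma=\sum_T|Y_T|^2$. Consider the band
\[
\mathcal B=\Big\{x=\frac{(\omega,y)}{\sqrt{1+|y|^2}}:\ \omega\in S^1,\ y\in\R^d,\ |y|\le r/2\Big\}.
\]
On $\mathcal B$ the volume element is comparable to $d\omega\,dy$. Outside $\mathcal B$, \eqref{distV} gives $\dist(x,V_T)\ge c$, so $\Sigma\le2^{nd}e^{-ck}$ there. On $\mathcal B$, \eqref{distV} gives
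\[
\tfrac14|y-T\omega|^2\le\dist(x,V_T)^2\le|y-T\omega|^2\le\tfrac12 .
\]
Use $e^{-2\tau}\le1-\tau\le e^{-\tau}$ for $0\le\tau\le\frac12$, and $4^n\le k<4^{n+1}$. The sum over $T$ factors, and we obtain on $\mathcal B$
\[
\prod_{i=1}^dF_8(\Lambda\omega,y_i)\le\Sigma(x)\le\prod_{i=1}^dF_{1/4}(\Lambda\omega,y_i).
\]
The integral over $|y|>r/2$ of the $q$-th power of the left side is $O(e^{-ck})$, because $|T\omega|\le r/8$. Every point of $\mathcal B\cap\Omega$ has $\omega\in I$. Apply Lemma \ref{perron} for $\omega\in I$ and for $\omega\in I_+$. For large $k$ it gives
\[
\int_\Omega\Sigma^q\le C\Phi_-^d,\qquad\int_{S^m}\Sigma^q\ge c\,\Phi_+^d .
\]

\emph{Randomization.} Let $e=\sum_Tg_TY_T$, where the $g_T$ are independent standard complex Gaussian variables. Then $\mathbb E|e(x)|^p=c_p\Sigma(x)^q$. So for a suitable $C$,
\[
\mathbb E\Big(\int_\Omega|e|^p-Cn^{-d|q-1|}\int_{S^m}|e|^p\Big)<0 .
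\]
Some realization makes the bracket negative, and it is necessarily nonzero. Take $p$-th roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
For $e\in\Hk$ the function $|e|$ is even, so $\int_A|e|^p\le\int_{A\cup(-A)}|e|^p\le2\int_A|e|^p$. This proves sufficiency. It also lets us assume that $A=-A$.

Suppose that $S^m\setminus A$ has positive measure, and let $\varepsilon>0$. By the Lebesgue density theorem there is a ball $B=B(\xi,s)$ with $|A\cap B|<\varepsilon|B|$. Let $\nu$ be the Haar measure of $SO(m+1)$ restricted to $\{g:g\xi\in B\}$, normalized to have mass one. Put
\[
h(x)=\int1_A(gx)\,d\nu(g).
\]
This function is even, takes values in $[0,1]$, and has $h(\xi)<\varepsilon$. It is continuous, since it lifts to the convolution of an $L^1$ function and an $L^\infty$ function on the group. So $h<\varepsilon$ on $B(\pm\xi,r)$ for some $0<r<1$.

Let $e$ be given by Theorem \ref{kakeya}, with $\|e\|_p=1$. For large $k$,
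\[
\int\Big(\int_A|e\circ g^{-1}|^p\Big)d\nu(g)=\int h|e|^p<2\varepsilon .
\]
So some rotation of $e$ has less than $2\varepsilon$ of its $L^p$ mass in $A$. This proves necessity.

Finally, let $A=\Omega$ with $r=1/10$. At least half of every great circle is at distance more than $1/5$ from $\pm\xi$. The normal discs of radius at most $1/10$ at these points lie in $\Omega$. So $\Omega$ satisfies TGCC with $r_0=1/10$ and $\rho=1/2$, and it is a counterexample to the conjecture.
\end{proof}

\section{The exponent $p=2$: proof of Theorem \ref{ltwo}}

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(S^m)$. For $\alpha=(a,b)$ with $1\le a<b\le m+1$, let $L_\alpha=-i(x_a\partial_b-x_b\partial_a)$. There are $N=m(m+1)/2$ of these operators. They are self-adjoint on $\Hk$, have norm at most $k$ there, and satisfy $\sum_\alpha L_\alpha^2=k(k+m-1)$. For $f\in\Hk$, put
\[
\mathcal V(f)=\min_{\zeta\in\R^N}\sum_\alpha\|(L_\alpha-\zeta_\alpha)f\|^2 .
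\]
We first treat harmonics with $\mathcal V(f)=O(k)\|f\|^2$. We then decompose an arbitrary harmonic into such pieces.

\begin{lemma}\label{coherent}
Let $\{A_k\}$ satisfy TGCC, and let $K>0$. There is $c>0$ such that $\|f\|^2_{L^2(A_k)}\ge c\|f\|^2$ for all $k$ and all $f\in\Hk$ with $\mathcal V(f)\le Kk\|f\|^2$.
\end{lemma}

\begin{proof}
\emph{Normalization.} Let $\|f\|=1$ and $\mu_\alpha=(L_\alpha f,f)$. Then
\[
\sum_\alpha\mu_\alpha^2=k(k+m-1)-\mathcal V(f)\ge k^2-Kk .
\]
An orthogonal change of variables preserves TGCC and conjugates the skew-symmetric matrix $(\mu_{ab})$. So we may assume that all its entries above the diagonal vanish, except for $\mu_{12}\ge\mu_{34}\ge\dots\ge0$.

The operator $L_{12}+L_{34}+\cdots$ is diagonal on the monomials in $x_1\pm ix_2$, $x_3\pm ix_4,\dots$ (and $x_{m+1}$ if $m$ is even). Its eigenvalues in degree $k$ are at most $k$. Thus $\mu_{12}+\mu_{34}+\dots\le k$. It follows that $\sum\mu_\alpha^2\le k\mu_{12}$, and so $\mu_{12}\ge k-K$. Writing $f=\sum_{j\ge0}f_j$ with $L_{12}f_j=(k-j)f_j$, we obtain
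\begin{equation}\label{tight}
\sum_jj\|f_j\|^2\le K .
\end{equation}

\emph{Rescaling.} Let $d=m-1$, and use the coordinates
\[
x=\big(\sqrt{1-|y|^2/k}\;e^{i\theta},\ y/\sqrt k\big),\qquad y\in\R^d,\quad|y|<\sqrt k .
\]
The volume element is $k^{-d/2}d\theta\,dy$. Hence $F=k^{-d/4}e^{-ik\theta}f$, extended by zero, is a unit vector in $L^2(S^1\times\R^d)$.

The polynomial $f_j$ is a combination of monomials $(x_1+ix_2)^a(x_1-ix_2)^b(x_3,\dots,x_{m+1})^\beta$ with $a-b=k-j$ and $2b+|\beta|=j$. So for $j\le k$ the corresponding component of $F$ is
\[
e^{-ij\theta}(1-|y|^2/k)_+^{(k-j)/2}\,p_j(y),
\]
where $p_j$ is a polynomial of degree at most $j$.

\emph{Compactness.} Suppose that the lemma fails along a sequence with $k\to\infty$. For fixed $j$, the weight above tends to $e^{-|y|^2/2}$ locally uniformly. It is at most $e^{-|y|^2/4}$ once $k\ge2j$. So the coefficients of $p_j$ stay bounded, and along a subsequence every component converges in $L^2$. By \eqref{tight}, $F$ then converges in $L^2$ to a unit vector
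\[
F_\infty=\sum_{j\ge0}e^{-ij\theta}e^{-|y|^2/2}p_{j,\infty}(y).
\]
Some polynomial $p_{j,\infty}$ is nonzero. So for almost every $y$, $F_\infty(\cdot,y)$ is a nonzero element of $L^2(S^1)$ with one-sided spectrum. By the theorem of F. and M. Riesz, such a function is nonzero almost everywhere. Thus $F_\infty\ne0$ almost everywhere.

By TGCC, the images of the sets $A_k$ contain sets $E\subset S^1\times\{|y|\le r_0\}$ of measure bounded below. By assumption $\int_E|F|^2\to0$, and hence $\int_E|F_\infty|^2\to0$. This is impossible, because $F_\infty\ne0$ almost everywhere and $S^1\times\{|y|\le r_0\}$ has finite measure.

For each fixed $k$ the inequality holds with some constant, since $|A_k|>0$ and $\Hk$ is a finite-dimensional space of real-analytic functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ltwo}]
For $v\in\R^N$, let $\pi(v)=\exp(i\sum v_\alpha L_\alpha)$. Then $\pi(v)e=e\circ g_v$, where the rotation $g_v$ moves each point by at most $|v|$. Let $s=\eta k^{-1/2}$, and let $A_k^s$ be the open $s$-neighbourhood of $A_k$. Choose $\phi\in C_c^\infty(\{|v|<s\})$ with $\|\phi\|_{L^2}=1$ and $\|\nabla\phi\|_{L^2}\le C/s$.

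For a unit vector $e\in\Hk$ and $\zeta\in\R^N$, put
\[
e_\zeta=(2\pi)^{-N/2}\int\exp(-i\zeta\cdot v)\,\phi(v)\,\pi(v)e\,dv\ \in\Hk .
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
\int\|e_\zeta\|^2d\zeta=1,\qquad
\int\|e_\zeta\|_{L^2(A_k)}^2d\zeta=\int|\phi(v)|^2\|e\circ g_v\|^2_{L^2(A_k)}dv\le\|e\|^2_{L^2(A_k^s)} .
\end{equation}
Duhamel's formula gives
\[
-i\partial_{v_\alpha}\pi(v)=\Big(\int_0^1\pi(\tau v)L_\alpha\pi(-\tau v)\,d\tau\Big)\pi(v).
\]
Each commutator $[L_\beta,L_\alpha]$ is a fixed linear combination of the $L_\gamma$. So the operator in parentheses differs from $L_\alpha$ by at most $C|v|k$ in norm.

Now $(L_\alpha-\zeta_\alpha)e_\zeta$ is the Fourier transform of $(L_\alpha+i\partial_{v_\alpha})(\phi(v)\pi(v)e)$. A second use of Plancherel's theorem gives
\[
\int\mathcal V(e_\zeta)\,d\zeta\le C(s^{-2}+s^2k^2)\le C_3\eta^{-2}k .
\]
Let $K=2C_3\eta^{-2}$. The $\zeta$ with $\mathcal V(e_\zeta)>Kk\|e_\zeta\|^2$ contribute at most $1/2$ to $\int\|e_\zeta\|^2d\zeta$. Apply Lemma \ref{coherent} to the remaining $\zeta$ and use \eqref{planch}. We get $\|e\|^2_{L^2(A_k^s)}\ge c/2$, which is the first assertion.

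For the second assertion, the necessity of TGCC is proved in \cite[\S8.1]{WXZ}. Suppose that $\{A_k\}$ satisfies TGCC and that $A_k$ is a union of open balls of radius $s$. Let $A_k'$ be the union of the concentric open balls of radius $s/2$.

Given a tube $\mathcal T$, take a maximal disjoint family among the original balls that meet $\mathcal T$. Their triples cover $A_k\cap\mathcal T$. Their halves lie in $A_k'$ and in the $2s$-neighbourhood of $\mathcal T$. Hence $\{A_k'\}$ satisfies TGCC, with $r_0+2\eta$ in place of $r_0$ and a smaller $\rho$. The $s/2$-neighbourhood of $A_k'$ lies in $A_k$, so the first assertion applied to $\{A_k'\}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} N. Burq and I. Moyano, \emph{Propagation of smallness and control for heat equations}, J. Eur. Math. Soc. 25 (2023); arXiv:1912.07402.

\bibitem{DLR} A. Deleporte, J. Lagac\'e and M. Rouveyrol, \emph{Metric-uniform spectral inequality for the Laplacian on manifolds with bounded sectional curvature}, arXiv:2601.16176.

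\bibitem{DV} A. Dicke and I. Veseli\'c, \emph{Spherical Logvinenko--Sereda--Kovrijkine type inequality and null-controllability of the heat equation on the sphere}, arXiv:2207.01369.

\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971).

\bibitem{FM} F. Filbir and H. N. Mhaskar, \emph{Marcinkiewicz--Zygmund measures on manifolds}, J. Complexity 27 (2011).

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986).

\bibitem{GJM} W. Green, B. Jaye and M. Mitkovski, \emph{Uncertainty principles associated to sets satisfying the geometric control condition}, arXiv:1912.05077.

\bibitem{Gr} P. Greiner, \emph{An asymptotic expansion for the heat equation}, Arch. Rational Mech. Anal. 41 (1971).

\bibitem{JL} D. Jerison and G. Lebeau, \emph{Nodal sets of sums of eigenfunctions}, in Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999.

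\bibitem{Ke} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999).

\bibitem{Ko} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem{LM} A. Logunov and E. Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proc. ICM 2018; arXiv:1711.10076.

\bibitem{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Equivalent norms for polynomials on the sphere}, Int. Math. Res. Not. (2008), Art. ID rnm154.

\bibitem{OP} J. Ortega-Cerd\`a and B. Pridhnani, \emph{Carleson measures and Logvinenko--Sereda sets on compact manifolds}, Forum Math. 25 (2013); arXiv:1004.2456.

\bibitem{Pe} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975).

\bibitem{WXZ} X. Wang, X. Xu and C. Zhang, \emph{$L^p$-Logvinenko--Sereda sets and $L^p$-Carleson measures on compact manifolds}, arXiv:2506.22759.

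\end{thebibliography}
\end{document}
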